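# A short proof of convergence for the multiplicative chaos of fractional Brownian fields as $H\to0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hager and Neuman proved that the multiplicative chaos of normalized fractional Brownian fields on a bounded domain of $\mathbb R^d$ converges as the Hurst parameter tends to $0$, for $\gamma^2$ up to about $1.75\,d$. We give a short, self-contained proof that covers all $\gamma^2<2d$, the range they left open. We apply the Cameron–Martin formula directly to the $p$-th moment of the difference of two approximations, and then sum a geometric series. The proof needs no truncation, no comparison with another chaos and no separate proof of uniform integrability.

## 1. The result

Let $D\subset\mathbb R^d$ be a bounded domain. Let $(X^H(x))_{0<H<H_0,\ x\in D}$ be a centred, jointly Gaussian family of measurable fields. As in Hager and Neuman [7, Section 2.1], assume that

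$$
K_{a,b}(x,y):=E[X^a(x)X^b(y)]=C_{a,b}\left(\frac{1-|x-y|^{a+b}}{a+b}+g^{a,b}(x,y)\right),\tag{1}
$$

where $C_{a,b}>0$ and $g^{a,b}$ is bounded. Assume also that, for some bounded function $g$,

$$
C_{a,b}\to1\quad\text{and}\quad\|g^{a,b}-g\|_\infty\to0\qquad\text{as }(a,b)\to(0,0).\tag{2}
$$

For $\gamma>0$ put

$$
M^H(dx)=\exp\Big(\gamma X^H(x)-\tfrac{\gamma^2}{2}E[X^H(x)^2]\Big)\,dx,\qquad M^H(f)=\int_D f\,dM^H .
$$

**Theorem.** *Let $0<\gamma<\sqrt{2d}$. There is a random finite Borel measure $M$ on $D$, with $E\,M(dx)=dx$, such that $M^H\to M$ in probability as $H\to0$, in the topology of weak convergence of measures on $D$. Moreover, if $1<p\le2$ and $p\gamma^2<2d$, then*

$$
\sup_{|f|\le1}E\,|M^H(f)-M(f)|^p\longrightarrow0,
$$

*where the supremum is over Borel functions on $D$.*

### Previous results

Gaussian multiplicative chaos is due to Kahane [10]. Two routes to the limit $H\to0$ are known.

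- **Good points.** Hager and Neuman [7, Theorem 2.4] prove convergence in probability under (1)–(2) for $\gamma\le\gamma^*(d)$, where $\gamma^*(d)^2\approx1.7505\,d$. They ask whether it holds up to $\sqrt{2d}$ [7, Remark 2.6]. Their proof adapts Berestycki's truncated second moment method [1]. It uses a multiscale truncation, two-point Gaussian tail bounds, a numerical optimization, and matching upper and lower limits for the truncated second moments.

- **Comparison and general theory.** Neuman and Rosenbaum [13, Corollary 2.2] treat $d=1$, one particular normalization, and all $\gamma<\sqrt2$. This is the shortest earlier argument I know. It rests on three substantial results: Kahane's convexity inequality, a moment bound for a reference chaos [14], and Shamov's approximation theorem [15, Theorem 25].

A related limit for the Riemann–Liouville process is studied in [5]. For random Euler products, Gorodetsky and Wong [6] avoid good points by a different device, a modified second moment.

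### What is new

The Theorem contains [7, Theorem 2.4], answers the question asked there, and adds convergence in $L^p$. The larger range of $\gamma$ could plausibly also be reached by extending the second route, so the main contribution is the proof. It uses no result from the theory of multiplicative chaos. Its only Gaussian input is the Cameron–Martin formula.

The new step is Lemma 1. Size-biasing a chaos by a root point goes back to Kahane and Peyrière [11]. It is a standard way to bound a moment of order $1+q$ by moments of order $q$; see [8] and [2]. We apply it to the *signed difference* of two approximations, and evaluate the two resulting shifts on the same sample of the field. The computation that normally gives only a moment bound then gives convergence. I have not found this step in the literature.

Lemma 2 is a known special case of Kahane's inequality. We prove it directly, by the Hölder change of measure familiar from disordered systems [4].

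Sections 2 and 3 contain the whole proof. Section 4 contains complements.

## 2. Two Gaussian inequalities

Let $\mathcal G$ be the closed span of all the variables $X^b(y)$ in $L^2(P)$. The Cameron–Martin formula says that, for $Z\in\mathcal G$, the law of the family $(X^b(y))_{b,y}$ under $e^{Z-E[Z^2]/2}\,dP$ is the law of $(X^b(y)+E[ZX^b(y)])_{b,y}$ under $P$.

Each kernel $K_{a,b}$ is bounded, so all moments in this section are finite and Fubini's theorem applies. Fix $0<q\le1$, and recall that $(\sum s_n)^q\le\sum s_n^q$ for $s_n\ge0$.

**Lemma 1.** *For $H\ne h$ put $w_{b,x}(y)=\big|e^{\gamma^2K_{H,b}(x,y)}-e^{\gamma^2K_{h,b}(x,y)}\big|$. If $|f|\le1$, then*

$$
E\,|M^H(f)-M^h(f)|^{1+q}\le2\sum_{b\in\{H,h\}}\int_D E\big[M^b(w_{b,x})^q\big]\,dx .
$$

*Proof.* Let $\Delta=M^H(f)-M^h(f)$ and $\phi(s)=\operatorname{sgn}(s)|s|^q$. Then $|\phi(s)-\phi(t)|\le2|s-t|^q$. By the Cameron–Martin formula with $Z=\gamma X^a(x)$, weighting $P$ by the density of $M^a$ at $x$ gives $\Delta$ the law of

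$$
\Delta_{a,x}=M^H\big(fe^{\gamma^2K_{a,H}(x,\cdot)}\big)-M^h\big(fe^{\gamma^2K_{a,h}(x,\cdot)}\big).
$$

Therefore

$$
\begin{aligned}
E|\Delta|^{1+q}&=E\big[M^H(f)\phi(\Delta)\big]-E\big[M^h(f)\phi(\Delta)\big]\\
&=\int_D f(x)\,E\big[\phi(\Delta_{H,x})-\phi(\Delta_{h,x})\big]\,dx\\
&\le2\int_D E\,|\Delta_{H,x}-\Delta_{h,x}|^q\,dx .
\end{aligned}
$$

Finally, $|\Delta_{H,x}-\Delta_{h,x}|\le M^H(w_{H,x})+M^h(w_{h,x})$. ∎

**Lemma 2.** *Let $A\subset D$ be a Borel set and $L\in\mathbb R$. If $K_{b,b}\ge L$ on $A\times A$, then*

$$
E\big[M^b(A)^q\big]\le\big(|A|\,e^{-(1-q)\gamma^2L/2}\big)^q .
$$

*Proof.* We may assume $A\neq\emptyset$. Let $Z$ be the element of least norm in the closed convex hull of $\{\gamma X^b(y):y\in A\}$ in $\mathcal G$, and let $v=E[Z^2]$. Every convex combination has variance at least $\gamma^2L$, so $v\ge\gamma^2L$. By minimality, $E[Z\,\gamma X^b(y)]\ge v$ for all $y\in A$. With $r=1-q$, this gives

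$$
E\big[M^b(A)e^{-rZ}\big]=\int_A e^{r^2v/2-rE[Z\gamma X^b(y)]}\,dy\le|A|\,e^{r^2v/2-rv}.
$$

By Hölder's inequality,

$$
E\big[M^b(A)^q\big]\le E\big[M^b(A)e^{-rZ}\big]^q\,E\big[e^{qZ}\big]^r\le|A|^qe^{qrv(r/2-1+q/2)}=|A|^qe^{-qrv/2}.\qquad∎
$$

## 3. Proof of the Theorem

We may assume $\operatorname{diam}D\le1$. Indeed, dilations preserve (1)–(2), because $\frac{1-(Rr)^s}{s}=R^s\frac{1-r^s}{s}+\frac{1-R^s}{s}$. We will use the formula

$$
\frac{1-|x-y|^s}{s}=\int_0^{\log(1/|x-y|)}e^{-su}\,du .\tag{3}
$$

### Step 1. $M^H(f)$ is Cauchy in $L^p$

Fix $p=1+q\in(1,2]$ with $p\gamma^2<2d$. Such a $p$ exists because $\gamma^2<2d$. Choose $\varepsilon\in(0,1)$ such that

$$
\lambda:=d-\gamma^2(p/2+2\varepsilon)>0 .
$$

Take $H\neq h$ so small that $|C_{a,b}-1|\le\varepsilon$ and $\|g^{a,b}\|_\infty\le\|g\|_\infty+1$ for all $a,b\in\{H,h\}$. Put $c=2\|g\|_\infty+4$. Below, $C$ denotes constants independent of $H,h,x,n$ and $f$.

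Fix $x\in D$ and $b\in\{H,h\}$. Split $D\setminus\{x\}$ into the annuli

$$
A_n=\{y\in D:\ e^{-n-1}<|x-y|\le e^{-n}\},\qquad n\ge0 .
$$

They satisfy $|A_n|\le2^de^{-dn}$ and $\operatorname{diam}A_n\le\min(1,e^{1-n})$. By (1) and (3), for $y,z\in A_n$ and $a\in\{H,h\}$,

$$
\begin{aligned}
K_{a,b}(x,y)&\le U_n:=\int_0^ne^{-bu}\,du+\varepsilon n+c,\\
K_{b,b}(y,z)&\ge L_n:=\int_0^ne^{-2bu}\,du-\varepsilon n-c .
\end{aligned}\tag{4}
$$

The function $s\mapsto s-\frac{1-q}2s^2$ increases on $[0,1]$ and equals $p/2$ at $s=1$. Applying this with $s=e^{-bu}$ and integrating over $u\in[0,n]$ gives

$$
U_n-\tfrac{1-q}{2}L_n\le(p/2+2\varepsilon)\,n+2c .\tag{5}
$$

Define

$$
\delta_n=\min\Big(1,\ \gamma^2\max_{a\in\{H,h\}}\ \sup_{|y-z|>e^{-n-1}}\big|K_{H,a}(y,z)-K_{h,a}(y,z)\big|\Big).
$$

By (1)–(3), the kernels converge uniformly away from the diagonal to $\log(1/|y-z|)+g(y,z)$. So for each fixed $n$, we have $\delta_n\to0$ as $H,h\to0$.

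Since $|e^s-e^t|\le\min(1,|s-t|)\,e^{\max(s,t)}$, we have $w_{b,x}\le\delta_ne^{\gamma^2U_n}$ on $A_n$. Lemma 2 and (5) now give

$$
\begin{aligned}
E\big[M^b(w_{b,x})^q\big]&\le\sum_{n\ge0}\big(\delta_ne^{\gamma^2U_n}\big)^q\,E\big[M^b(A_n)^q\big]\\
&\le\sum_{n\ge0}\Big(\delta_n\,|A_n|\,e^{\gamma^2(U_n-\frac{1-q}2L_n)}\Big)^q
\le C\sum_{n\ge0}\delta_n^q\,e^{-q\lambda n}.
\end{aligned}
$$

By Lemma 1 and dominated convergence,

$$
\sup_{|f|\le1}E\,|M^H(f)-M^h(f)|^p\le C\sum_{n\ge0}\delta_n^q\,e^{-q\lambda n}\longrightarrow0\qquad\text{as }H,h\to0.\tag{6}
$$

### Step 2. The limiting measure

This step is routine. On the finite Borel measures on the compact set $\overline D$, consider the metric

$$
\rho(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ |f|\le1,\ \operatorname{Lip}(f)\le1\}.
$$

It is complete and separable, and it induces the weak topology [3, Chapter 8]. Partition $D$ into finitely many Borel sets $Q$ of diameter at most $\tau$. Then

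$$
E\,\rho(M^H,M^h)\le\sum_QE\,|M^H(Q)-M^h(Q)|+2\tau|D| .
$$

Since $\tau$ is arbitrary, (6) shows that $(M^H)$ is Cauchy in probability for $\rho$. It therefore converges in probability to a random measure $M$ on $\overline D$.

For $f\in C(\overline D)$, we have $M^H(f)\to M(f)$ in probability, and hence in $L^1$ by (6). Thus $E\,M$ is Lebesgue measure on $D$. In particular $M(\overline D\setminus D)=0$ almost surely. By the portmanteau theorem, the convergence then holds in the weak topology on $D$.

Finally, if $f$ is bounded and Borel and $\tilde f\in C(\overline D)$, then

$$
E|M^H(f)-M(f)|\le E|M^H(\tilde f)-M(\tilde f)|+2\|f-\tilde f\|_{L^1(D)} .
$$

So $M^H(f)\to M(f)$ in $L^1$ for every such $f$. Letting $h\to0$ in (6) gives the last assertion of the Theorem. ∎

## 4. Complements

None of the following is needed for the Theorem. We keep the assumption $\operatorname{diam}D\le1$, and write $t=\log(1/|x-y|)$ and $K(x,y)=t+g(x,y)$.

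### 4.1. A rate of convergence

Put

$$
\eta(H)=H+\sup_{a,b\le H}\big(|C_{a,b}-1|+\|g^{a,b}-g\|_\infty\big).
$$

Since $0\le t-\int_0^te^{-su}du\le st^2/2$, for small $H$ and $a,b\le H$ we have

$$
|K_{a,b}(x,y)-K(x,y)|\le C\eta(H)(1+t)^2 .\tag{7}
$$

Hence $\delta_n\le C\eta(H)(n+1)^2$ for $h<H$. By (6), for $p$ as in the Theorem and small $H$,

$$
\|M^H(f)-M(f)\|_{L^p}\le C\|f\|_\infty\,\eta(H)^{1-1/p}.
$$

### 4.2. The limit is the chaos of the limiting field

By (7), $K_{a,b}\to K$ in $L^2(D\times D)$. So the operators $\varphi\mapsto\int_D\varphi X^H$, from $L^2(D)$ to $\mathcal G$, are Cauchy in operator norm. Their limit $X$ is a log-correlated field with covariance $K$. For $Z\in\mathcal G$, taking adjoints shows that $\zeta_H:=E[ZX^H(\cdot)]$ converges to $X^*Z$ in $L^2(D)$.

Write $\mathcal E(Z)=e^{Z-E[Z^2]/2}$. For bounded $f\geq 0$ we have $E[M^H(f)\mathcal E(Z)]=\int_Dfe^{\gamma\zeta_H}$. Applied to $2Z$ and $f=1$, this identity and the Theorem show that $e^{\gamma\zeta_H}$ stays bounded in $L^2(D)$ as $H\to0$. We may therefore pass to the limit:

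$$
E[M(f)\,\mathcal E(Z)]=\int_Df\,e^{\gamma X^*Z}\,dx .\tag{8}
$$

The right side is unchanged when $Z$ is projected onto the closure of the range of $X$. Thus $M(f)-E[M(f)\mid X]$ is orthogonal to every $\mathcal E(Z)$. These variables are total in $L^{p/(p-1)}(\sigma(\mathcal G))$ [9, Chapter 2], so $M(f)$ is measurable with respect to $X$.

Let $(\xi_k)$ be an orthonormal basis of the closure of the range of $X$. Let $M_n$ be the normalized exponential measure of the field $\sum_{k\le n}\xi_k\,X^*\xi_k$. Then $M_n(f)$ also satisfies (8) for $Z\in\operatorname{span}(\xi_1,\dots,\xi_n)$. By uniqueness of Laplace transforms,

$$
M_n(f)=E[M(f)\mid\xi_1,\dots,\xi_n],
$$

and so $M_n(f)\to M(f)$ almost surely. Thus $M$ is the Gaussian multiplicative chaos of $X$, as given by the usual martingale construction.

### 4.3. The threshold $\sqrt{2d}$ cannot be raised

Let $\gamma^2>2d$ and choose $q\in(2d/\gamma^2,1)$. Partition $D$ into at most $Ce^{dn}$ sets $Q$ of diameter at most $e^{-n}$. For fixed $n$ and small $H$, we have $K_{H,H}\ge n-c$ on each $Q\times Q$. Lemma 2 gives

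$$
\limsup_{H\to0}E[M^H(D)^q]\le Ce^{(1-q)(d-q\gamma^2/2)n}.
$$

Letting $n\to\infty$ shows that $M^H(D)\to0$ in probability, so the limit is trivial. We do not treat the critical value $\gamma^2=2d$.

### 4.4. Mollified fields

Step 1 uses only bounds of the form (4)–(5) and uniform convergence of the kernels away from the diagonal. Consider smooth mollifications, at scales $a$ and $b$, of a log-correlated field with continuous $g$. On compact subsets, the kernels converge in this sense and

$$
K_{a,b}(x,y)=-\log\max(|x-y|,a,b)+O(1);
$$

see [12, Lemma 3.2] for this estimate. One may then take $U_n$ and $L_n$ equal to $\min(n,\log(1/b))\pm c$, for a suitable constant $c$. So the same argument proves the classical convergence of mollified chaos with Lebesgue reference measure [1, 15] for all $\gamma^2<2d$.

## References

1. N. Berestycki, An elementary approach to Gaussian multiplicative chaos, *Electron. Commun. Probab.* 22 (2017), no. 27.
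2. N. Berestycki and E. Powell, *Gaussian Free Field and Liouville Quantum Gravity*, Cambridge University Press.
3. V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.
4. B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, *Comm. Math. Phys.* 287 (2009), 867–887.
5. M. Forde, M. Fukasawa, S. Gerhold and B. Smith, The Riemann–Liouville field and its GMC as $H\to0$, and skew flattening for the rough Bergomi model, *Statist. Probab. Lett.* 181 (2022), 109265.
6. O. Gorodetsky and M. D. Wong, Multiplicative chaos measure for multiplicative functions: the $L^1$-regime, arXiv:2503.10555.
7. P. Hager and E. Neuman, The multiplicative chaos of $H=0$ fractional Brownian fields, *Ann. Appl. Probab.* 32 (2022), 2139–2179. Statement numbers refer to arXiv:2008.01385.
8. R. Hardy and S. C. Harris, A spine approach to branching diffusions with applications to $L^p$-convergence of martingales, *Séminaire de Probabilités XLII*, Springer, 2009, 281–330.
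9. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
10. J.-P. Kahane, Sur le chaos multiplicatif, *Ann. Sci. Math. Québec* 9 (1985), 105–150.
11. J.-P. Kahane and J. Peyrière, Sur certaines martingales de Benoit Mandelbrot, *Adv. Math.* 22 (1976), 131–145.
12. H. Lacoin, A universality result for subcritical complex Gaussian multiplicative chaos, arXiv:2003.14024.
13. E. Neuman and M. Rosenbaum, Fractional Brownian motion with zero Hurst parameter: a rough volatility viewpoint, *Electron. Commun. Probab.* 23 (2018); arXiv:1711.00427.
14. R. Robert and V. Vargas, Gaussian multiplicative chaos revisited, *Ann. Probab.* 38 (2010), 605–631.
15. A. Shamov, On Gaussian multiplicative chaos, *J. Funct. Anal.* 270 (2016), 3224–3261; arXiv:1407.4418.
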